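# An elementary proof of the translation estimate for BPHZ models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul, Hoshino and Takano proved that the BPHZ model of a noise with a spectral gap is Hölder continuous under translations of the noise, and deduced transportation cost inequalities for its law. We give an elementary proof in the same generality. After the kernel is cut off at a scale λ, the effect of a translation is bounded by Hölder's inequality and a geometric series. The same bound constructs the model, so the BPHZ convergence theorem is proved along the way and not assumed.

## 1. Introduction

**Known results.** The BPHZ model $\mathsf M$ was defined in [BHZ]. Its convergence was proved under cumulant assumptions in [CH], and under a spectral gap assumption in [HS, BH], following [LOTT]. See [BMi, BMo] for recent variants. For Gaussian noises, translations of the model were studied in [CFG, Sc], and transportation cost inequalities were obtained for two examples in [GJ].

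The general result is the main theorem of Bailleul, Hoshino and Takano [BHT, Theorems 2 and 15]:
$$\|\mathsf M(\omega+h)-\mathsf M(\omega)\|_{\rm hom}\le \mathbb L(\omega)\max\big(\|h\|_H,\|h\|_H^{1/m}\big),$$
where $\mathbb L$ has all moments. Theirs is the only proof I know in this generality. It has three parts:

1. The regularity structure is enlarged to a regularity-integrability structure with two new noise types, which encode Malliavin derivatives of all orders.
2. The induction of [BH] is repeated over three families of substructures and all integrability exponents $p\in[2,\infty]$. This uses the reconstruction theorem and multilevel Schauder estimates of [Ho], and a formula comparing models with different $p$.
3. Binomial identities express the translated model through the enlarged one.

**What is new.** The theorem is that of [BHT]; the proof is new. It uses none of these three parts and no earlier estimate on models. Besides the algebraic definition of the model, it needs only a Besov embedding, Taylor's formula, Fourier series, and the inequalities of Young and Hölder.

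**The idea.** Let $W^T_\lambda$ be the renormalised, uncentred value of a tree $T$, computed with the kernel cut off at distance λ. The increment $W^T_{2\lambda}-W^T_\lambda$ is a sum of products of smaller trees, in which every factor but one is smooth at scale λ. So Hölder's inequality applies to it.

A translation of the noise changes one factor at a time. Measured in a suitable $L^p$ norm, this change gains enough powers of λ to be summable over the small scales. This is Proposition 5. It gives both the derivative bound required by the spectral gap and the bound on the translated model. The Hölder estimate and the convergence then follow because everything is a polynomial.

The cut-off flow is Polchinski's [Po], and the treatment of expectations follows [KKS]. Renormalisation group flows were brought to singular SPDEs by Kupiainen [Ku] and Duch [Du], who estimates the flow through cumulants. The use of the spectral gap, the trade of integrability for regularity, and the recovery of $\mathsf g$ from Π come from [LOTT].

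## 2. Setting and statement

The setting is that of [BHT].

**Space and kernel.** On $\mathbb R^{1+d}$ put $D=d+2$ and
$$|k|=2k_1+k_2+\dots+k_{1+d},\qquad \|x\|=|x_1|^{1/2}+|x_2|+\dots+|x_{1+d}|,$$
$$\langle x\rangle=1+\|x\|,\qquad w_a=\langle\cdot\rangle^{-a}.$$
Dilations are parabolic, $\lambda x=(\lambda^2x_1,\lambda x_2,\dots)$, and $\varphi^\lambda=\lambda^{-D}\varphi(\cdot/\lambda)$. We write $J_x^\gamma u$ for the Taylor polynomial of $u$ at $x$ with terms $|l|<\gamma$. "Smooth" means that all derivatives exist and grow at most polynomially.

Let $Q_t$ be the kernel of $e^{t\mathcal L}$, where $\mathcal L=\partial_1^2-(1-\partial_2^2-\dots-\partial_{1+d}^2)^2$. For $t\le1$, it is the rescaling to scale $t^{1/4}$ of a function in a bounded set of Schwartz functions. Fix $\beta\in(0,2)$. Of the modified heat kernel $K$ we use only that, for all $k$ and $M$,
$$|\partial^kK(x)|\lesssim\|x\|^{\beta-D-|k|}\langle x\rangle^{-M},\qquad K*x^k=0.\tag{1}$$

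**Noise.** Fix $s_0\ge-D/2$, $r_0<-D/2-s_0$ and $b\ge0$. Let $H$ be the parabolic Sobolev space of order $-s_0$ with weight $w_b$. We use it only through the Besov embedding: for $p\ge2$ and $\eta<\min(0,-s_0-D/2+D/p)$,
$$\|w_b\,(Q_t*h)\|_{L^p}\lesssim t^{\eta/4}\|h\|_H\qquad(0<t\le1).\tag{2}$$
Let Ω be a separable Banach space of tempered distributions in which $H$ embeds continuously. The noise $\xi(\omega)=\omega$ has a centred, translation invariant law $\mathbb P$ on Ω, and
$$\operatorname{Var}F\le C\,\mathbb E\|dF\|_{H^*}^2\tag{SG}$$
for smooth cylindrical $F$ of polynomial growth.

**Trees.** A *tree* $T$ is a finite rooted tree in which each edge $e$ carries a multi-index $k_e$ and each node carries at most one noise. It has $\#T$ nodes and $n(T)$ noises. Placing a monomial $X^{l_v}$ at each node $v$ gives the decorated tree $T^{\mathbf l}$, of degree
$$|T^{\mathbf l}|_\varepsilon=(r_0-\varepsilon)\,n(T)+\sum_e(\beta-|k_e|)+\sum_v|l_v|.$$
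We write $|\cdot|$ for $|\cdot|_\varepsilon$. The single node with a noise is Ξ. The tree $\mathcal I_k\sigma$ is σ joined to a new root by an edge labelled $k$.

Fix a complete subcritical rule to which Ξ conforms. We use two of its properties [BHZ, Section 5]:

- Conforming is the same condition at every node, and it survives deleting edges above that node.
- Only finitely many conforming trees have $|\cdot|_0$ below a given bound.

Fix $C_0>0$. Let $\mathbf B$ be the set of conforming decorated trees τ with $|\tau|_0<C_0$ and a noise on every leaf. We leave out the pure monomials, on which the model is fixed. Put
$$\mathbf B_-=\{\tau\in\mathbf B:|\tau|_0\le0\},\quad \mathbf B^+=\{\mathcal I_k\sigma:\sigma\in\mathbf B,\ |\mathcal I_k\sigma|>0\},\quad m=\max_{\tau\in\mathbf B}n(\tau).$$
We assume that there is no variance blow-up:
$$|\tau|_0>-D/2\qquad\text{for all }\tau\in\mathbf B\setminus\{\Xi\}.\tag{V}$$

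**Lemma 1.** *A conforming tree $T$ with at least one edge satisfies $|T|_0>\max(r_0,-D/2)$. Moreover $\beta>|k_e|$ for each of its edges.*

*Proof.* Adding noises lowers the degree, so we may assume that every leaf has one. Then (V) excludes $|T|_0\le-D/2$. If $|T|_0\le r_0$, repeatedly replacing a leaf by a copy of $T$ gives infinitely many conforming trees of degree at most $r_0$, which is impossible. The second claim is the first one applied to $\mathcal I_{k_e}\Xi$. ∎

**The model.** Fix $\varrho\in C_c^\infty$ and put $\zeta=\varrho*\omega$. The renormalisation constants $\chi(\tau)$ vanish outside $\mathbf B_-$ and are fixed in (6) below. For a family $f=(f_v)_{v\in T}$ of smooth functions, set
$$W_0^T[f]=\mathbf 1_{\#T=1}\,\zeta^{n(T)}f_{\rm root}+\sum_{\mathbf l}\frac{\chi(T^{\mathbf l})}{\mathbf l!}\prod_v\partial^{l_v}f_v.\tag{3}$$

A *subtree* is a connected set of nodes, with their noises and the edges between them. Write $S\le T$ if $S$ is a subtree containing the root. Let $\partial S$ be the set of edges leaving $S$, and let $T_e$ be the tree above the edge $e$. Given functions $(g_e)_{e\in\partial S}$, let $f\cdot g$ be the family on $S$ whose entry at $v$ is $f_v$ times all the $g_e$ with $e$ leaving from $v$.

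For $\tau=T^{\mathbf l}$ and $f_v=(\cdot-x)^{l_v}$, the model is defined by
$$\Pi_x\tau=\sum_{S\le T}W_0^S\big[f\cdot(\hat\Pi_x\mathcal I_{k_e}\tau_e)_e\big],\qquad \hat\Pi_x\mathcal I_k\sigma=\big(1-J_x^{|\mathcal I_k\sigma|}\big)\,\partial^kK*\Pi_x\sigma.\tag{4}$$
This is the usual recursion $\Pi_x=\hat\Pi_x\big(\mathrm{id}+(\chi\otimes\mathrm{id})\Delta\big)$ with $\hat\Pi_x$ multiplicative [Br, Section 3], where the sums over decorations in Δ have been collected by Leibniz's rule. The coproduct can also extract a subtree while leaving one of its noises behind. Such terms vanish: restoring that noise to an element of $\mathbf B_-$ would contradict Lemma 1.

For an integrable, rapidly decaying kernel $G$, define
$$W_G^T[f]=\sum_{S\le T}W_0^S\big[f\cdot(\partial^{k_e}G*W_G^{T_e}[f])_e\big].\tag{5}$$
The uncentred model of $T^{\mathbf l}$ is $W_K^T[z^{\mathbf l}]$, where $z^{\mathbf l}=(z^{l_v})_v$. The BPHZ constants are determined by
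$$\mathbb E\,W_K^T[z^{\mathbf l}](0)=0\qquad(T^{\mathbf l}\in\mathbf B_-).\tag{6}$$
Indeed, the left side is $\chi(T^{\mathbf l})$ plus terms that involve χ only on trees with fewer nodes.

The model $\mathsf M^\varrho(\omega)$ also contains characters $\mathsf g_x,\mathsf g_{yx}$ of the algebra generated by the monomials and $\mathbf B^+$. We use two standard algebraic facts about them [Ha, Section 8; Br].

First, $\mathsf g_{yx}(X^k)=(y-x)^k$, and $\mathsf g_x(\mu)$ is a fixed polynomial in $x$ and the numbers $(\partial^kK*\Pi_x\sigma)(x)$ with $\mathcal I_k\sigma\in\mathbf B^+$. Likewise $\mathsf g_{yx}(\mu)$ is a fixed polynomial in these quantities at $x$ and $y$. Every term contains $n(\mu)$ noises in total.

Second, the re-expansion identity $\Pi_x=\Pi_y\Gamma_{yx}$ reads
$$\hat\Pi_x\mathcal I_k\sigma=\sum_{|l|<|\mathcal I_k\sigma|}\mathsf g_{yx}(\mathcal I_{k+l}\sigma)\frac{(\cdot-y)^l}{l!}+\sum\mathsf g_{yx}(\sigma'')\,\hat\Pi_y\mathcal I_k\sigma'.\tag{7}$$
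The last sum is a fixed finite linear combination with $\sigma'\in\mathbf B$ and $|\sigma'|+|\sigma''|=|\sigma|$. Each $\sigma''$ is a product of monomials and of elements of $\mathbf B^+$ with fewer nodes than $\mathcal I_k\sigma$.

All these formulas, including (6), conserve the number of noises. By induction:

**(P)** *The component of $\mathsf M^\varrho(\omega)$ indexed by τ is a polynomial of degree at most $n(\tau)$ in ω, and a homogeneous polynomial of degree $n(\tau)$ in ϱ.*

**Norms.** For $\tau\in\mathbf B$ and $\mu\in\mathbf B^+$, put
$$\|\mathsf M\|_\tau=\sup_{t\le1,\,x}t^{-|\tau|/4}w_a(x)\,|(Q_t*\Pi_x\tau)(x)|,$$
$$\|\mathsf M\|_\mu=\sup_xw_a(x)|\mathsf g_x(\mu)|+\sup_{x\ne y}w_a(x)w_a(y-x)\frac{|\mathsf g_{yx}(\mu)|}{\|y-x\|^{|\mu|}}.$$
Let $\|\mathsf M\|$ be the largest of these numbers, and let
$$\|\mathsf M\|_{\rm hom}=\max_\tau\|\mathsf M\|_\tau^{1/n(\tau)}+\max_\mu\|\mathsf M\|_\mu^{1/n(\mu)}.$$
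Differences of models are taken componentwise. The space of models is the completion of the smooth models for $\|\cdot\|$.

Finally, let $\varrho_n\in C_c^\infty$ be supported in a fixed ball and converge weakly, as measures, to the Dirac mass $\delta_0$.

**Theorem 2.** *Assume* (SG) *and* (V). *There are $\varepsilon_0,\bar a>0$, depending only on $b$, $d$ and the graded set $\mathbf B$, with the following property. For $0<\varepsilon<\varepsilon_0$ and $a>\bar a$, there are a subsequence $(n_i)$ and a set $\Omega_0$ of probability one such that:*

1. *The limit $\mathsf M(\omega+h)=\lim_i\mathsf M^{\varrho_{n_i}}(\omega+h)$ exists for all $\omega\in\Omega_0$ and $h\in H$. Along the full sequence, $\sup_{\|h\|_H\le1}\|\mathsf M^{\varrho_n}(\xi+h)-\mathsf M(\xi+h)\|\to0$ in $L^q(\mathbb P)$ for every $q<\infty$.*
2. *For all $\omega\in\Omega_0$ and $h\in H$,*
$$\|\mathsf M(\omega+h)-\mathsf M(\omega)\|_{\rm hom}\le\mathbb L(\omega)\max\big(\|h\|_H,\|h\|_H^{1/m}\big),\tag{8}$$
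*where $\mathbb L(\omega)=C\sup_{\|h\|_H\le1}\|\mathsf M(\omega+h)\|_{\rm hom}$ lies in $L^q(\mathbb P)$ for every $q<\infty$.*

As in [BHT], set $\mathsf M=0$ where the limit does not exist and $\mathbb L=\infty$ off $\Omega_0$. Then (8) holds for every ω.

**Parameters.** Let $\mathbf T$ be the finite set of subtrees of elements of $\mathbf B$, without their monomials. By Lemma 1 we can fix $0<\delta<\min(D/2,-r_0)$ such that $|T|_0+\delta>0$ for every $T\in\mathbf T$ with an edge. Put
$$p=D/\delta>2,\qquad\eta=r_0+\delta<0.$$
Choose $\varepsilon_0$ so that, for all $0<\varepsilon<\varepsilon_0$ and $T\in\mathbf T$,
$$|T|+\delta>0\ \text{ if $T$ has an edge},\qquad |T|,\ |T|+\beta\notin\mathbb Z\ \text{ if $T$ has a noise}.\tag{9}$$
We measure mollifiers by
$$\|\varrho\|_*=\sup_{\|h\|_H\le1}\ \sup_{t\le1}\ t^{-\eta/4}\|w_b\,(Q_t*\varrho*h)\|_{L^p}.$$

In Sections 3–6, ϱ is any element of $C_c^\infty$ with $\|\varrho\|_*\le1$. Implicit constants never depend on ϱ, ω, $h$, scales or points. The letter $c$ denotes exponents that may change from line to line. They are also independent of ε, $a$ and the order of moments.

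## 3. Cutting off the kernel

One algebraic identity will be used twice.

**Lemma 3.** *Fix smooth functions $f_v$ and $g_e$ on the nodes and edges of $T$. Suppose that, for $T'=T$ and for every $T'=T_e$,*
$$F^{T'}=\sum_{S\le T'}W_0^S\big[f\cdot(\partial^{k_e}G*F^{T_e}+g_e)_e\big].$$
*Then $F^T=\sum_{S\le T}W_G^S[f\cdot g]$.*

*Proof.* Iterate the hypothesis and expand by multilinearity. A term is specified by a subtree $S\le T$ and a set $E$ of edges of $S$. It has $g_e$ on $\partial S$, convolution with $\partial^{k_e}G$ on $E$, and $W_0$ on each component of $S\setminus E$. For fixed $S$, the sum over $E$ is the expansion of $W_G^S[f\cdot g]$ given by (5). ∎

Scales $\lambda,\lambda',\nu$ belong to $\{1,\frac12,\frac14,\dots\}$ unless stated otherwise. Let κ be a smooth cut-off, equal to 1 near the origin and supported in the ball of radius $1/(2\max_{\mathbf T}\#T)$. Put
$$K_\lambda=K\,\kappa(\cdot/\lambda),\qquad K_2=K,\qquad\dot K_\lambda=K_{2\lambda}-K_\lambda,$$
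$$W_\lambda=W_{K_\lambda},\qquad W_2=W_K,\qquad\dot W_\lambda=W_{2\lambda}-W_\lambda.$$
Since $\|K_\lambda\|_{L^1}\lesssim\lambda^\beta$, we have $W_\lambda[f]\to W_0[f]$ as $\lambda\to0$, locally uniformly with all derivatives.

Lemma 3 with $G=K_\lambda$ gives the *flow equation*
$$\dot W_\lambda^T[f]=\sum_{S\le T,\ S\ne T}W_\lambda^S\big[f\cdot(\partial^{k_e}\dot K_\lambda*W_{2\lambda}^{T_e}[f])_e\big].\tag{10}$$
Only smaller trees appear on the right. For example, $T=\Xi\,\mathcal I_0\Xi$ gives $\dot W^T_\lambda[f_1,f_2]=f_1\zeta\;\dot K_\lambda*(f_2\zeta)$.

**Size at scale λ.** Fix a large integer $N$. For complex functions $f,F$ and a multilinear map $U$ of families $(f_v)_{v\in T}$, define
$$|f|_{\lambda,x}=\max_{|k|\le N}\ \sup_{B(x,3\lambda)}\lambda^{|k|}|\partial^kf|,$$
$$[F]_\lambda(x)=\sup\big\{|\langle F,\psi\rangle|:\psi\in C_c^\infty(B(x,\lambda)),\ |\psi|_{\lambda,x}\le\lambda^{-D}\big\},$$
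$$[U]_\lambda(x)=\sup\big\{[U[f]]_\lambda(x):|f_v|_{\lambda,y}\le1\text{ for all }v,y\big\},$$
$$\|U\|_{\lambda,q}=\big\|w_{b+D+1}^{\,\#T}\,[U]_\lambda\big\|_{L^q}.$$
The quantities $[U]_\lambda$ and $\|U\|_{\lambda,q}$ decrease as $N$ increases.

Fix $\phi\in C_c^\infty(B(0,1))$ with $\int\phi=1$ and $\int x^l\phi=0$ for $0<|l|<C_0+2$. Let $\Phi=\langle\cdot\rangle^{-M}$, with $M$ as large as needed. We record five elementary estimates.

**(a)** *If $\lambda\le2\lambda'$ and $|\partial^k\psi|\le\lambda'^{-|k|}\Phi^{\lambda'}(\cdot-x)$ for $|k|\le N$, then $|\langle F,\psi\rangle|\lesssim(\Phi^{\lambda'}*[F]_\lambda)(x)$.*

Indeed, $\psi=\int\psi\,\phi^\lambda(\cdot-y)\,dy$. The integrand is $O(\Phi^{\lambda'}(x-y))$ times a test function admissible for $[F]_\lambda(y)$.

**(b)** *If $\lambda\le2\lambda'$ and $q\le q'$, then $\|U\|_{\lambda',q'}\lesssim\lambda'^{\,D/q'-D/q}\|U\|_{\lambda,q}$.*

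By (a), $[U]_{\lambda'}\lesssim\Phi^{\lambda'}*[U]_\lambda$. Apply Young's inequality; the decay of Φ absorbs the ratio of weights.

**(c)** *$|\partial^k\dot K_\lambda*F|_{\lambda,x}\lesssim\lambda^{\beta-|k|}(\Phi^\lambda*[F]_\lambda)(x)$.*

This follows from (1) and (a), also for $\lambda=1$.

Call $U$ *λ-local* if $U[f](y)$ depends only on the $f_v$ on $B(y,\lambda)$. By the choice of κ, this holds for $W_\lambda$, and for $\dot W_\lambda$ when $\lambda<1$.

**(d)** *If $U$ is λ-local, then $[U[f]]_\lambda(x)\lesssim[U]_\lambda(x)\prod_v|f_v|_{\lambda,x}$.*

Multiply each $f_v$ by a cut-off equal to 1 on $B(x,2\lambda)$ and supported in $B(x,3\lambda)$.

**(e)** *If $U^S$ is λ-local and $V[f]=U^S\big[f\cdot(\partial^{k_e}\dot K_\lambda*U^{T_e}[f])_e\big]$, then*
$$\|V\|_{\lambda,q}\lesssim\|U^S\|_{\lambda,q_S}\prod_{e\in\partial S}\lambda^{\beta-|k_e|}\|U^{T_e}\|_{\lambda,q_e},$$
*where any one of the exponents $q_S,q_e$ equals $q$ and the others equal ∞.*

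This follows from (c), (d) and the inequalities of Hölder and Young.

Now set
$$Z_T=\sup_\lambda\lambda^{-|T|}\|W_\lambda^T\|_{\lambda,\infty},\qquad Y_T=1+\max_{\#S<\#T}Z_S,\qquad Z=1+\max_TZ_T,$$
with maxima over $\mathbf T$. Since $|T|=|S|+\sum_{e\in\partial S}(\beta-|k_e|+|T_e|)$, the flow equation with (e) and (b) gives
$$\|\dot W_\lambda^T\|_{\lambda,\infty}\lesssim\lambda^{|T|}Y_T^c\qquad(\lambda<1).\tag{11}$$

## 4. Translating the noise

The following deterministic estimate is the heart of the proof.

**Proposition 5.** *Let $\|h\|_H\le1$, and let $\widetilde W$ be built from $\omega+h$ with the same constants χ. Then, for $T\in\mathbf T$,*
$$\|\widetilde W_\lambda^T-W_\lambda^T\|_{\lambda,p}\lesssim\lambda^{|T|+\delta}\,Y_T^c\,\|h\|_H,\qquad\|\widetilde W_\lambda^T-W_\lambda^T\|_{\lambda,\infty}\lesssim\lambda^{|T|}\,Y_T^c\,\|h\|_H.\tag{12}$$

*Proof.* The second bound follows from the first by (b), because $D/p=\delta$. We prove the first by induction on $\#T$.

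For one node, the difference is zero or the map $f\mapsto jf$, where $j=\varrho*h$. Take an integer $R$ with $-\eta<4R\le N$, and put $t=\lambda^4$. Taylor's formula for $s\mapsto Q_s*j$ gives
$$j=\sum_{i<R}\frac{(-t\mathcal L)^i}{i!}\,Q_t*j+\int_0^t\frac{(-s\mathcal L)^R}{(R-1)!}\,Q_s*j\,\frac{ds}s.$$
Moving the powers of $\mathcal L$ onto the test function and using $\|\varrho\|_*\le1$, we get
$$\|w_b[j]_\lambda\|_{L^p}\lesssim\Big(t^{\eta/4}+\int_0^t(s/t)^Rs^{\eta/4}\,\frac{ds}s\Big)\|h\|_H\lesssim\lambda^\eta\|h\|_H.$$
This suffices, since $\eta\ge|\Xi|+\delta$.

If $T$ has an edge, then $\widetilde W_0^T=W_0^T$ by (3). Hence
$$\widetilde W_\lambda^T-W_\lambda^T=\sum_{\nu<\lambda}\big(\dot{\widetilde W}{}_\nu^T-\dot W_\nu^T\big).$$
Insert (10) and change the factors from $W$ to $\widetilde W$ one at a time. In each resulting term apply (e), with the difference in $L^p$ and the other factors in $L^\infty$. All the trees involved are smaller than $T$, so (12) holds for them. Therefore
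$$\|\dot{\widetilde W}{}_\nu^T-\dot W_\nu^T\|_{\nu,p}\lesssim\nu^{|T|+\delta}\,Y_T^c\,\|h\|_H.$$
By (b), the same bound holds in $\|\cdot\|_{\lambda,p}$. Since $|T|+\delta>0$, summing over $\nu<\lambda$ completes the proof. ∎

## 5. Moments

The next lemma handles renormalisation in this section and recentring in the next. The variable $z$ ranges over $\mathbb R^{1+d}$ or a product of copies of it.

**Lemma 6.** *Let $\gamma\in\mathbb R\setminus\{0,1,2,\dots\}$. Suppose that smooth functions $u_\nu$, $\nu\in2^{\mathbb Z}$, satisfy*
$$|\partial^lu_\nu(z)|\le\nu^{\gamma-|l|}\langle z/\nu\rangle^c\qquad\text{for }|l|<\max(\gamma,0)+2.$$
*Then, for $\lambda\in2^{\mathbb Z}$,*
$$\Big|\sum_{\nu\ge\lambda}(1-J_0^\gamma)u_\nu(z)-\sum_{\nu<\lambda}J_0^\gamma u_\nu(z)\Big|\lesssim\lambda^\gamma\langle z/\lambda\rangle^{c+\max(\gamma,0)+2}.$$

*Proof.* If $\gamma<0$, then $J_0^\gamma=0$ and the sum is geometric. If $\gamma>0$, the anisotropic Taylor formula [Ha, Appendix A] gives, for $\nu\ge\lambda$,
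$$|(1-J_0^\gamma)u_\nu(z)|\lesssim\langle z/\lambda\rangle^c\sum_{\gamma<|l|<\gamma+2}\|z\|^{|l|}\nu^{\gamma-|l|}.$$
Also $|J_0^\gamma u_\nu(z)|\le\sum_{|l|<\gamma}\|z\|^{|l|}\nu^{\gamma-|l|}$. Both sums over ν are geometric and are dominated by the value at $\nu=\lambda$. ∎

We also need the standard $L^q$ form of (SG). Applying (SG) to powers of linear functionals shows that each $\partial^k\zeta(x)$ has all moments. By stationarity and Sobolev embedding, so does $\sup_x\langle x\rangle^{-1}|\partial^k\zeta(x)|$. This justifies the exchanges of limits and expectations below.

It also extends (SG) to continuous polynomials $F$ of the restriction of ζ to a ball: approximate a cut-off of ζ by partial Fourier sums. For real $F$, (SG) applied to $F^q$ and Hölder's inequality give $\|F\|_{L^{2q}}\lesssim\|F\|_{L^q}+\|dF\|_{L^{2q}(H^*)}$. Iterating, for $q$ a power of 2,
$$\|F\|_{L^q(\mathbb P)}\lesssim|\mathbb EF|+\|dF\|_{L^q(\mathbb P;H^*)}.\tag{13}$$
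For complex $F$, treat the real and imaginary parts separately.

**Proposition 7.** *For $N$ large enough and all $0<\varepsilon<\varepsilon_0$, every moment of $Z$ is bounded uniformly over $\|\varrho\|_*\le1$.*

*Proof.* We bound $Z_T$ by induction on $\#T$, for all ε at once, increasing $N$ at each step. The single node without noise is trivial. Let $T$ be any other tree, and assume that $Y_T$ has bounded moments.

*Step 1: the mean.* For $\theta=(\theta_v)_{v\in T}$, put $\mathbf e_\theta=(e^{i\theta_v\cdot z})_v$ and $\bar\theta=\sum_v\theta_v$. By stationarity,
$$\mathbb E\,W_\lambda^T[\mathbf e_\theta](y)=A_\lambda(\theta)\,e^{i\bar\theta\cdot y}$$
for some smooth $A_\lambda$; here we also allow $\lambda=0$ and $\lambda=2$. We claim that
$$|A_\lambda(\theta)|\lesssim\lambda^{|T|}\langle\lambda\theta\rangle^c.\tag{14}$$

The increments are
$$\dot A_\nu(\theta):=A_{2\nu}(\theta)-A_\nu(\theta)=\mathbb E\big\langle\dot W_\nu^T[\mathbf e_\theta],\phi^\nu e^{-i\bar\theta\cdot z}\big\rangle.$$
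Differentiating in θ brings down monomials $z^l$, which have size $\nu^{|l|}$ on $B(0,3\nu)$. So for $\nu<1$, (11) and (d) give
$$|\partial^{\mathbf l}\dot A_\nu(\theta)|\lesssim\nu^{|T|+|\mathbf l|}\langle\nu\theta\rangle^c.\tag{15}$$
This also holds for $\nu=1$. Indeed, let $f_v=z^{l_v}e^{i\theta_v\cdot z}$. Starting from the leaves, (10), (c) and (d) give $[W_2^{T_e}[f]]_1(x)\lesssim(Y_T\langle x\rangle\langle\theta\rangle)^c$ for every edge $e$, and then the same bound for $\dot W_1^T[f]$.

Put $\gamma=-|T|$ and $J=J_0^\gamma$. If $T$ has a noise, $\gamma\notin\mathbb Z$ by (9). Otherwise $\gamma<0$ by Lemma 1. We have two boundary conditions.

First, $(1-J)A_0=0$. Since ζ is centred, $A_0(\theta)=\sum_{\mathbf l}\chi(T^{\mathbf l})(i\theta)^{\mathbf l}/\mathbf l!$, and $\chi(T^{\mathbf l})\ne0$ forces $|\mathbf l|<\gamma$.

Second, $JA_2=0$. Let $|\mathbf l|<\gamma$. Then $\partial^{\mathbf l}A_2(0)$ is a multiple of $\mathbb E\,W_K^T[z^{\mathbf l}](0)$. If every leaf of $T$ has a noise, then $T^{\mathbf l}\in\mathbf B_-$ by (9), and (6) applies. If a leaf $v$ has no noise, every term in the expansion of $W_K^T[z^{\mathbf l}]$ contains either $K*z^{l_v}$ or the value of χ on a tree with the noiseless leaf $v$. Both vanish.

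It follows that
$$A_\lambda=\sum_{\nu<\lambda}(1-J)\dot A_\nu-\sum_{\lambda\le\nu\le1}J\dot A_\nu.$$
Apply Lemma 6 at scale $2/\lambda$, with $u_{1/\nu}=\dot A_\nu$ and the remaining $u$'s zero. By (15), this proves (14).

*Step 2: fluctuations.* Fix a cut-off ψ equal to 1 on $B(0,1)$ and supported in $B(0,2)$. For $\Theta=(\theta_0,\theta)$, let
$$F_\Theta=\big\langle W_\lambda^T[\mathbf e_\theta],\psi^\lambda e^{i\theta_0\cdot z}\big\rangle.$$
Proposition 5 and (a) show that, for $\|h\|_H\le1$,
$$|F_\Theta(\omega+h)-F_\Theta(\omega)|\lesssim\lambda^{|T|}\langle\lambda\Theta\rangle^c\,Y_T(\omega)^c\,\|h\|_H.$$
This bounds $\|dF_\Theta\|_{H^*}$. With (13) and (14), we obtain
$$\|F_\Theta\|_{L^q(\mathbb P)}\lesssim\lambda^{|T|}\langle\lambda\Theta\rangle^c.\tag{16}$$

*Step 3: suprema.* Increase $N$ to an even integer larger than $c+D$, where $c$ is the exponent in (16). Take functions $f_v$ and a test function admissible for $[W_\lambda^T]_\lambda(0)$. By locality we may cut off the $f_v$ outside $B(0,3\lambda)$.

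Expand the $f_v$, and $\lambda^D$ times the test function, in Fourier series on the box $\lambda[-10,10]^{1+d}$. The rescaled frequencies $\lambda\theta_v$ lie in a fixed lattice, and the coefficients are $O(\langle\lambda\theta_v\rangle^{-N})$. Hence
$$[W_\lambda^T]_\lambda(0)\lesssim\sum_\Theta|F_\Theta|\prod_{v\in T\cup\{0\}}\langle\lambda\theta_v\rangle^{-N}.$$
By (16) and stationarity,
$$\big\|[W_\lambda^T]_\lambda(x)\big\|_{L^q(\mathbb P)}\lesssim\lambda^{|T|}\qquad\text{for all }x.$$

If $T$ has no noise, $W^T_\lambda$ is deterministic and we are done. Otherwise use the last bound with $\varepsilon/2$ in place of ε, noting that $W$ does not depend on ε. By (b),
$$\mathbb EZ_T^q\lesssim\sum_\lambda\lambda^{-q|T|-D}\,\mathbb E\|W_\lambda^T\|_{\lambda,q}^q\lesssim\sum_\lambda\lambda^{q\varepsilon/2-D}.$$
The sum is finite for large $q$. ∎

## 6. Back to the model

**Proposition 8.** *There is $\bar a$ such that $\|\mathsf M^\varrho(\omega)\|\lesssim Z(\omega)^c$ for all $a>\bar a$.*

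*Proof.* Write $A\prec B$ for $A\lesssim B\,\big(Z\langle x\rangle\langle(y-x)/\lambda\rangle\big)^c$. This allows powers of $\langle y\rangle$, and it is preserved by convolution with $\Phi^\lambda$ in $y$.

*The bound on Π.* We prove by induction on the number of nodes that
$$[\Pi_x\tau]_\lambda(y)\prec\lambda^{|\tau|}\tag{17}$$
for the elements of $\mathbf B$ and all their branches.

Suppose (17) holds for σ. Fix $k$, and put $\gamma=|\mathcal I_k\sigma|$, which is not an integer by (9). Let $u_\nu=\partial^k\dot K_\nu*\Pi_x\sigma$ for $\nu\le1$. By (4),
$$\hat\Pi_x\mathcal I_k\sigma=\partial^kK_\lambda*\Pi_x\sigma+g,\qquad g=\sum_{\nu\ge\lambda}(1-J_x^\gamma)u_\nu-\sum_{\nu<\lambda}J_x^\gamma u_\nu.\tag{18}$$
By (c),
$$|\partial^lu_\nu(y)|\lesssim\nu^{\gamma-|l|}\big(Z\langle x\rangle\langle(y-x)/\nu\rangle\big)^c.$$
So Lemma 6 gives $|g(y)|\prec\lambda^\gamma$. Applying $\partial^l$ to $g$ only replaces $k$ by $k+l$. Hence $|g|_{\lambda,y}\prec\lambda^\gamma$.

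Now let $\tau=T^{\mathbf l}$ and $f_v=(\cdot-x)^{l_v}$. Make the splitting (18) at every edge $e$, with $\sigma=\tau_e$ and $k=k_e$. Lemma 3 turns (4) into
$$\Pi_x\tau=\sum_{S\le T}W_\lambda^S[f\cdot g].$$
Here $[W_\lambda^S]_\lambda(y)\prec\lambda^{|S|}$, $|f_v|_{\lambda,y}\prec\lambda^{|l_v|}$ and $|g_e|_{\lambda,y}\prec\lambda^{|\mathcal I_{k_e}\tau_e|}$. The exponents add up to $|\tau|$, so (d) gives (17).

Taking λ comparable to $t^{1/4}$ in (a), we conclude that
$$|(Q_t*\Pi_x\tau)(x)|\lesssim t^{|\tau|/4}(Z\langle x\rangle)^c.$$

*The bound on $\mathsf g_x$.* If $\gamma>0$, then
$$|(\partial^kK*\Pi_x\sigma)(x)|\le\sum_\nu|u_\nu(x)|\lesssim(Z\langle x\rangle)^c.$$
So $|\mathsf g_x(\mu)|\lesssim(Z\langle x\rangle)^c$.

*The bound on $\mathsf g_{yx}$.* Pair (18) with $\phi^\lambda(\cdot-y)$ and move $\partial^kK_\lambda$ onto the test function. Since $\|K_\lambda\|_{L^1}\lesssim\lambda^\beta$, (a) and (17) give
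$$|\langle\hat\Pi_x\mathcal I_k\sigma,\phi^\lambda(\cdot-y)\rangle|\prec\lambda^{|\mathcal I_k\sigma|}.\tag{19}$$

Now pair (7) with the same test function. By the moment conditions on φ, the first sum becomes $\mathsf g_{yx}(\mathcal I_k\sigma)$. Thus (19) and induction on the number of nodes give $|\mathsf g_{yx}(\mu)|\prec\lambda^{|\mu|}$ for $\mu\in\mathbf B^+$. Choosing λ comparable to $\min(1,\|y-x\|)$ yields
$$|\mathsf g_{yx}(\mu)|\lesssim\|y-x\|^{|\mu|}\big(Z\langle x\rangle\langle y-x\rangle\big)^c.$$

Take $\bar a$ larger than all the exponents $c$ in this proof. They depend only on $b$, $d$ and $\mathbf B$. ∎

## 7. Proof of Theorem 2

Proposition 5 gives $Z(\omega+h)\lesssim Z(\omega)^c$ for $\|h\|_H\le1$. With Propositions 7 and 8, this yields, for all $q<\infty$,
$$\mathbb E\sup_{\|h\|_H\le1}\|\mathsf M^\varrho(\xi+h)\|^q\lesssim1.\tag{20}$$
The supremum is measurable because it is lower semicontinuous in ω. By the homogeneity in (P), the bound is uniform on any set where $\|\varrho\|_*$ is bounded.

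The rest is Lagrange interpolation. If $P$ is a polynomial of degree at most $n$ with values in a normed space, then
$$\|P(s)-P(0)\|\le C_n\max(s,s^n)\max_{0\le i\le n}\|P(i/n)\|\qquad(s\ge0).\tag{21}$$

*Convergence.* Since $r_0<-D/2-s_0$ and $\eta<0$, the embedding (2) holds with some $\eta'>\eta$. Writing $Q_t=Q_{t/2}*Q_{t/2}$, we get
$$\|\varrho_n-\delta_0\|_*\lesssim\sup_{t\le1}\ t^{(\eta'-\eta)/4}\big\|\langle\cdot\rangle^b(\varrho_n*Q_{t/2}-Q_{t/2})\big\|_{L^1}.$$
The $L^1$ norm is bounded, and it tends to zero uniformly for $t$ bounded away from zero. So $\|\varrho_n-\delta_0\|_*\to0$.

Suppose that $\|\varrho_n-\varrho_{n'}\|_*\le s_*$, where $0<s_*\le1$. Apply (21) at $s=s_*$ to
$$P(s)=\mathsf M^{\varrho_n+s(\varrho_{n'}-\varrho_n)/s_*}(\omega+h),$$
which is a polynomial by (P). For $s\in[0,1]$ these mollifiers are bounded in $\|\cdot\|_*$, so (20) gives
$$\mathbb E\sup_{\|h\|_H\le1}\|\mathsf M^{\varrho_{n'}}(\xi+h)-\mathsf M^{\varrho_n}(\xi+h)\|^q\lesssim s_*^q.$$
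Thus the sequence is Cauchy in every $L^q$, uniformly in $\|h\|_H\le1$.

Choose $(n_i)$ with $\sum_i\|\varrho_{n_i}-\delta_0\|_*<\infty$. On a set $\Omega_0$ of probability one, the models $\mathsf M^{\varrho_{n_i}}(\omega+h)$ are then bounded and converge, uniformly in $\|h\|_H\le1$.

Let $\omega\in\Omega_0$ and $\|h\|_H=1$. The polynomials $s\mapsto\mathsf M^{\varrho_{n_i}}(\omega+sh)$ have bounded degree and converge on $[0,1]$. So they converge for every $s$, and the limit is a polynomial with the same degree bounds. This proves part 1. Passing to the limit in (20) shows that $\mathbb L$ has all moments.

*The Hölder estimate.* For τ in $\mathbf B$ or $\mathbf B^+$, apply (21) to the τ-component of $s\mapsto\mathsf M(\omega+sh)$, which has degree at most $n(\tau)\le m$. Taking $n(\tau)$-th roots gives
$$\|\mathsf M(\omega+sh)-\mathsf M(\omega)\|_\tau^{1/n(\tau)}\lesssim\max(s^{1/m},s)\sup_{\|h'\|_H\le1}\|\mathsf M(\omega+h')\|_{\rm hom}.$$
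This is (8). ∎

## 8. The transportation cost inequality

For completeness we deduce the consequence drawn in [BHT], using the contraction argument of [GJ].

Let $\mathcal T_\kappa$ denote the optimal transport cost for a cost function κ, and let $\mathcal H$ denote relative entropy. Put $c_H(\omega,\omega')=\|\omega-\omega'\|_H^2$, which is infinite when $\omega-\omega'\notin H$. Put $\mathsf d(\mathsf M,\mathsf M')=\|\mathsf M-\mathsf M'\|_{\rm hom}$.

**Corollary 9.** *Suppose also that $\mathcal T_{c_H}(\mathbb Q,\mathbb P)\lesssim\mathcal H(\mathbb Q|\mathbb P)$ for all probability measures $\mathbb Q$. Then, for $1\le\alpha<2$, the law $P$ of $\mathsf M$ satisfies*
$$\mathcal T_{\mathsf d^\alpha}(P',P)\lesssim\mathcal H(P'|P)^{\alpha/2}+\mathcal H(P'|P)^{\alpha/(2m)}$$
*for all probability measures $P'$. Moreover $\|\mathsf M\|_{\rm hom}$ has a Gaussian tail.*

The additional hypothesis itself implies (SG), by [OV] applied to finite-dimensional projections.

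*Proof.* We may assume $P'=fP$. Then $\mathbb Q=(f\circ\mathsf M)\mathbb P$ has image $P'$ under $\mathsf M$, and $\mathcal H(\mathbb Q|\mathbb P)=\mathcal H(P'|P)$. For any coupling $(\omega',\omega)$ of $\mathbb Q$ and $\mathbb P$, (8) and the inequalities of Hölder and Jensen give
$$\mathbb E\,\mathsf d(\mathsf M(\omega'),\mathsf M(\omega))^\alpha\le\|\mathbb L^\alpha\|_{L^{2/(2-\alpha)}}\big((\mathbb Ec_H)^{\alpha/2}+(\mathbb Ec_H)^{\alpha/(2m)}\big).$$
Taking the infimum over couplings proves the inequality.

For the tail, take $\alpha=1$ and let $P'$ be $P$ conditioned on $\{\|\mathsf M\|_{\rm hom}>R\}$. Then
$$R-\mathbb E\|\mathsf M\|_{\rm hom}\le\mathcal T_{\mathsf d}(P',P)\lesssim1+\big|\log\mathbb P(\|\mathsf M\|_{\rm hom}>R)\big|^{1/2}.\qquad∎$$
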